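\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\sa}{\mathrm{sa}}

\title[The Fischer--Musz\'ely equation on positive cones]{A short proof of the Fischer--Musz\'ely theorem for positive cones of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirota and Oppekepenguin proved that a bijection between the positive cones of unital $C^*$-algebras satisfying $\|T(a+b)\|=\|Ta+Tb\|$ is a weighted Jordan $*$-isomorphism. We give a short proof that assumes only basic facts about the order and continuous functional calculus. Additivity comes from a single convexity estimate, applied along the ray spanned by the defect $T(a+b)-Ta-Tb$. The same idea characterizes the convex cones in normed spaces for which every surjective solution is additive.
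\end{abstract}

\maketitle

\section{Introduction}

A map $T$ from a semigroup $(Q,+)$ into a normed space is an \emph{FM-map} if it satisfies the equation of Fischer and Musz\'ely \cite{FM},
\[
\|T(a+b)\|=\|Ta+Tb\|\qquad(a,b\in Q).
\]
For a unital $C^*$-algebra $A$, we write $A_{\sa}$, $A_+$ and $A_{++}$ for the sets of self-adjoint, positive, and positive invertible elements. Our aim is a simple proof of the following theorem.

\begin{theorem}[{Hirota--Oppekepenguin \cite[Theorem 2.1]{HiOp}}]\label{main}
Let $A$ and $B$ be unital $C^*$-algebras. A bijection $T\colon A_+\to B_+$ is an FM-map if and only if there is a Jordan $*$-isomorphism $J\colon A\to B$ such that
\[
T(a)=T(1)^{1/2}J(a)\,T(1)^{1/2}\qquad(a\in A_+).
\]
\end{theorem}

\subsection*{Previous results}
Tabor \cite{Tabor} showed that an FM-map from a group onto a Banach space is additive. Moln\'ar asked whether surjective FM-maps between positive cones of $C^*$-algebras are additive. Hirota \cite{Hirota} proved this for commutative algebras; see also Shibata and Miura \cite{SM}. We know of two approaches to the noncommutative case.

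The original proof of Theorem~\ref{main} uses ten lemmas to reduce to the equation $\|Ta+Tb\|=\|a+b\|$. It then invokes a theorem of Dong, Li, Moln\'ar and Wong \cite[Theorem 2.5]{DLMW}. That theorem rests on the descriptions of homogeneous order isomorphisms and Thompson isometries of positive definite cones, and ultimately on Kadison's theorem \cite{Kadison}.

The strongest previous result is due to Hatori and Oi \cite[Theorem 1.1]{HaOi}. They answered Moln\'ar's question in full by proving that every surjective FM-map between positive cones of JB-algebras, unital or not, is additive. They first establish a formula that recovers distances from norms of sums. They then prove that $a\mapsto\|Ta\|$ is homogeneous and, by telescoping, that $\|Ta-Tb\|$ is translation invariant. Finally they apply a rigidity theorem for isometric embeddings of the cone with bounded displacement. They prove this rigidity using norming states, weak$^*$ compactness and differentiability points of a convex function, and alternatively deduce it from a stability theorem of Dong, Leung and Li.

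\subsection*{What is new}
Sections~\ref{add} and~\ref{jordan} contain a complete proof of Theorem~\ref{main}. The new part is the proof of additivity in Section~\ref{add}, which consists of one elementary lemma and a direct check of its hypotheses. It needs no preliminary proof that $T$ is monotone or homogeneous in any sense. It uses no distance formula, no theorem on isometries (not even the Mazur--Ulam theorem), no states, no weak$^*$ compactness and no differentiability points. Section~\ref{jordan} is the classical passage from additive maps to Jordan maps. We include its proof so that no preserver theorem has to be quoted.

Section~\ref{cones} is not needed for Theorem~\ref{main}. It shows that the simplification does not depend on having a unit, or even an algebra. Using only the triangle inequality, we find a necessary and sufficient condition on a convex cone for all FM-maps onto it to be additive (Theorem~\ref{general}). To our knowledge this characterization is new. It contains the additivity theorems of Tabor and of Hatori and Oi. We do not treat their stability results.

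\subsection*{Borrowed ideas}
Bracketing a triple sum in two ways, and testing against elements $\lambda1-y$, are devices used in \cite{HiOp}; compare \cite[Lemma 2.6]{DLMW}. Going far out along a ray is a classical device in the theory of isometries \cite{Figiel}, and it is used in \cite[Section 3]{HaOi} to make a bounded error negligible. There the ray must be chosen so that the norm has a differentiability property. Here a one-sided inequality suffices, and this lets us simply take the ray spanned by the defect.

\section{Additivity}\label{add}

Theorem~\ref{main} is trivial for the zero algebra, so let $B$ be a nonzero unital $C^*$-algebra. We identify a real number $\lambda$ with $\lambda1$. For $z\in B_{\sa}$ put
\[
m(z)=\max\sigma(z)=\min\{\lambda\in\mathbb R: z\le\lambda\}.
\]
The function $m$ is monotone, subadditive and positively homogeneous. It satisfies $m(z+\lambda)=m(z)+\lambda$, and $m(z)=\|z\|$ when $z\ge0$.

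\begin{lemma}\label{key}
Let $u,p\in B_{\sa}$ and $C\ge0$. Suppose that for every $z\in B_{\sa}$ there is $z'\in B_{\sa}$ with
\begin{equation}\label{hyp}
m(z')=m(z),\qquad m(z'+u)=m(z+p),\qquad z'\le z+C.
\end{equation}
Then $p=u$.
\end{lemma}

\begin{proof}
Put $d=p-u$ and $F(t)=m(td+u)-t\,m(d)$ for $t\ge0$. Then $|F(t)|\le\|u\|$. Let $n\ge1$ and $t\ge0$, and take $z=ntd$, so that $z+p=(nt+1)d+u$. By \eqref{hyp},
\begin{align*}
m\bigl((nt+1)d+u\bigr)=m(z'+u)
&\le\bigl(1-\tfrac1n\bigr)m(z')+m\bigl(\tfrac1n z'+u\bigr)\\
&\le(n-1)t\,m(d)+m(td+u)+C/n.
\end{align*}
Subtracting $nt\,m(d)$ gives
\[
F(nt+1)+m(d)\le F(t)+C/n.
\]
Taking the infimum over $t$, we get $\inf F+m(d)\le\inf F+C/n$. Since $\inf F$ is finite and $n$ is arbitrary, $m(d)\le0$. Thus $p\le u$.

The pair $(-u,-p)$ also satisfies the hypothesis, with constant $C+\|d\|$. Indeed, for $z\in B_{\sa}$ the element $z''=(z-p)'+u$ satisfies
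\[
m(z'')=m(z),\qquad m(z''-u)=m(z-p),\qquad z''\le z+C+\|d\|.
\]
Hence $-p\le-u$ as well.
\end{proof}

\begin{proposition}\label{additive}
Let $Q$ be a semigroup and let $T\colon Q\to B_+$ be an FM-map whose range contains $B_{++}$. Then $T$ is additive.
\end{proposition}

\begin{proof}
Fix $a,b\in Q$. By Lemma~\ref{key}, it suffices to verify \eqref{hyp} for
\[
u=Ta,\qquad p=T(a+b)-Tb,\qquad C=\|Tb\|.
\]
Let $z\in B_{\sa}$. Adding the same scalar to $z$ and $z'$ does not affect \eqref{hyp}, so we may assume $z-Tb\in B_{++}$. Then $z=Tb+Tx$ for some $x\in Q$. Put $z'=T(b+x)$. The FM equation gives
\begin{align*}
m(z')&=\|T(b+x)\|=\|Tb+Tx\|=m(z),\\
m(z'+u)&=\|T(a+b+x)\|=\|T(a+b)+Tx\|=m(z+p).
\end{align*}
Finally, choose $\lambda>\|Tx\|$ and $c\in Q$ with $Tc=\lambda-Tx$. Then
\[
z'+Tc\le\|z'+Tc\|=\|T(b+x+c)\|\le\|Tb\|+\|T(x+c)\|=C+\lambda.
\]
Hence $z'\le Tx+C\le z+C$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{jordan}

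A map of the stated form is additive, so it is an FM-map. Conversely, let $T\colon A_+\to B_+$ be a bijective FM-map. By Proposition~\ref{additive} it is additive. Therefore
\[
L(a-b)=Ta-Tb\qquad(a,b\in A_+)
\]
is a well-defined additive bijection $L\colon A_{\sa}\to B_{\sa}$ extending $T$, and $L(A_+)=B_+$. For $x\in A_{\sa}$ and rational $r>\|x\|$ we have $rT(1)\pm Lx=T(r\pm x)\ge0$. Hence $\|Lx\|\le\|T(1)\|\,\|x\|$, so $L$ is continuous and thus real-linear. Choose $c\in A_+$ with $Tc=1$. Then $1\le\|c\|\,T(1)$, so $T(1)$ is invertible. Consequently
\[
Jx=T(1)^{-1/2}(Lx)\,T(1)^{-1/2}
\]
defines a unital linear bijection $J\colon A_{\sa}\to B_{\sa}$ such that $J$ and $J^{-1}$ are positive.

Such a map is a Jordan isomorphism by a theorem of Kadison \cite{Kadison}, whose proof we recall in a standard form. Every unital positive linear map $\Phi$ between self-adjoint parts of unital $C^*$-algebras is contractive and satisfies Kadison's inequality
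\begin{equation}\label{kad}
\Phi(x)^2\le\Phi(x^2).
\end{equation}
To prove \eqref{kad}, let $\varepsilon>0$. Choose finitely many points $\lambda_i\in\sigma(x)$ and a continuous partition of unity $(f_i)$ on $\sigma(x)$ with $f_i=0$ outside $(\lambda_i-\varepsilon,\lambda_i+\varepsilon)$. Put $b_i=\Phi(f_i(x))$ and $s=\sum_i\lambda_ib_i$. Since $b_i\ge0$ and $\sum_ib_i=1$,
\[
\sum_i\lambda_i^2b_i-s^2=\sum_i(\lambda_i-s)\,b_i\,(\lambda_i-s)\ge0.
\]
As $\varepsilon\to0$ we have $s\to\Phi(x)$ and $\sum_i\lambda_i^2b_i\to\Phi(x^2)$, which gives \eqref{kad}.

Applying \eqref{kad} to $J$ gives $(Jx)^2\le J(x^2)$. Applying it to $J^{-1}$ gives $x^2\le J^{-1}((Jx)^2)$, that is, $J(x^2)\le(Jx)^2$. So $J(x^2)=(Jx)^2$ for all $x\in A_{\sa}$. By polarization, the complex-linear extension of $J$ is a Jordan $*$-isomorphism $A\to B$. The formula for $T$ holds by the definition of $J$. \qed

\begin{remark}
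The two variants of Theorem~\ref{main} in \cite{HiOp} follow in the same way.

(a) For a bijective FM-map $T\colon A_{++}\to B_{++}$ \cite[Corollary 2.3]{HiOp}, Proposition~\ref{additive} still applies. Define $L$ using differences of elements of $A_{++}$. The estimate above, applied to $T$ and $T^{-1}$, shows that $L$ and $L^{-1}$ are continuous. Taking closures gives $L(A_+)=B_+$, and the rest is unchanged.

(b) A surjective FM-map $T\colon A_+\to B_+$ with $T^{-1}(B_{++})\subset A_{++}$ \cite[Theorem 2.4]{HiOp} is automatically injective. Indeed, $L$ is linear and $T(1)$ is invertible as above. If $\ker L\ne0$, it contains some $x$ with $\lambda=\max\sigma(x)>0$. Then $\lambda-x$ is positive and not invertible, while its image $\lambda T(1)$ is invertible, a contradiction.
\end{remark}

\section{A complement: arbitrary convex cones}\label{cones}

A \emph{convex cone} in a real normed space $X$ is a nonempty set $P$ with $P+P\subset P$ and $tP\subset P$ for all $t>0$. It need not be closed, and $P=X$ is allowed. Semigroups need not be commutative.

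\begin{theorem}\label{general}
Let $P$ be a convex cone in $X$. Every FM-map $T$ from a semigroup $Q$ onto $P$ satisfies
\begin{equation}\label{test}
\|T(a+b)+k\|=\|Ta+Tb+k\|\qquad(a,b\in Q,\ k\in P).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] If $u,v\in P$ and $\|u+k\|=\|v+k\|$ for all $k\in P$, then $u=v$.
\item[(ii)] Every FM-map from a semigroup onto $P$ is additive.
\item[(iii)] Every bijective FM-map $P\to P$ is additive.
\end{enumerate}
\end{theorem}

\begin{proof}
For $h,q\in X$, the function $t\mapsto\|th+q\|-t\|h\|$ is bounded and nonincreasing on $[0,\infty)$. Let $D_h(q)$ be its limit as $t\to\infty$. By the triangle inequality $D_h$ is subadditive, so
\begin{equation}\label{D}
D_h(q)-D_h(r)\le D_h(q-r)\le\|h+q-r\|-\|h\|.
\end{equation}

Fix $a,b\in Q$, $k\in P$ and $\varepsilon>0$. Put $u=Ta$, $v=Tb$ and $w=T(a+b)$. For $y\in P$, choose $x$ with $Tx=y$ and put $y'=T(b+x)$. Then
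\begin{equation}\label{three}
\|y'\|=\|y+v\|,\qquad\|y'+u\|=\|y+w\|,\qquad\|y'+q\|\le\|y+q\|+\|v\|\quad(q\in P).
\end{equation}
The two equalities follow as in Proposition~\ref{additive}. For the inequality, write $q=Tc$ and use $\|T(b+x+c)\|\le\|Tb\|+\|T(x+c)\|$.

\emph{The inequality $\le$ in \eqref{test}.} Let $n\ge1$. From $n(y'+u)=(n-1)y'+(y'+nu)$ and \eqref{three} we get
\[
n\|y+w\|\le(n-1)\|y+v\|+\|y+nu\|+\|v\|\qquad(y\in P).
\]
Put $h=k+w+\varepsilon v$. For $t>1/\varepsilon$ the element $y=nth-v$ lies in $P$, and so
\[
\|nth+w-v\|\le(n-1)t\|h\|+\|th+u\|+2\|v\|/n.
\]
Subtract $nt\|h\|$, let $t\to\infty$, and then let $n\to\infty$. This gives $D_h(w-v)\le D_h(u)$, so $\|h\|\le\|h+u+v-w\|$ by \eqref{D}. Letting $\varepsilon\to0$ yields $\|k+w\|\le\|k+u+v\|$.

\emph{The inequality $\ge$ in \eqref{test}.} Apply the inequality just proved with $(b,x,y')$ in place of $(a,b,k)$. It gives $2\|y'\|\le\|y'+v+y\|\le\|y'+u\|+\|y+v-u\|$. By \eqref{three},
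\[
2\|y+v\|\le\|y+w\|+\|y+v-u\|\qquad(y\in P).
\]
Now put $h=k+u+v+\varepsilon w$ and take $y=th-w$, which lies in $P$ for $t>1/\varepsilon$. Subtracting $2t\|h\|$ and letting $t\to\infty$, we obtain
\[
2D_h(v-w)\le D_h(v-w-u)\le D_h(v-w)+D_h(-u).
\]
Thus $D_h(v-w)\le D_h(-u)$, so $\|h\|\le\|h-u-v+w\|$ by \eqref{D}. Letting $\varepsilon\to0$ yields $\|k+u+v\|\le\|k+w\|$. This proves \eqref{test}.

By \eqref{test}, (i) implies (ii), and (ii) trivially implies (iii). Suppose (i) fails for a pair $u\ne v$. Letting $k\to0$ along a ray gives $\|u\|=\|v\|$, and this number is positive because $u\ne v$. Let $T\colon P\to P$ interchange $u$ and $v$ and fix all other points. Then
\[
\|Ta+Tb\|=\|a+Tb\|=\|a+b\|=\|T(a+b)\|\qquad(a,b\in P),
\]
but $T(2u)=2u\ne2v=2Tu$. So (iii) fails.
\end{proof}

For $P=X$, condition (i) holds by taking $k=-u$, and we recover Tabor's theorem. We also recover the additivity theorem of Hatori and Oi, now with an arbitrary semigroup as domain.

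\begin{corollary}
Every FM-map from a semigroup onto the positive cone $P$ of a $C^*$-algebra or a JB-algebra, unital or not, is additive.
\end{corollary}

\begin{proof}
We check (i). Let $u,v\in P$ satisfy $\|u+k\|=\|v+k\|$ for all $k\in P$. Let $r$ and $s$ be the positive and negative parts of $u-v$. By functional calculus, $\|r+s\|=\max\{\|r\|,\|s\|\}$. Since $v+r=u+s$,
\[
\|v+r+k\|=\|u+s+k\|=\|v+s+k\|\qquad(k\in P).
\]
Hence, for integers $i,j\ge0$, the number $\|v+ir+js\|$ depends only on $i+j$. In particular,
\[
\|v+2nr\|=\|v+n(r+s)\|=\|v+2ns\|.
\]
Dividing by $n$ and letting $n\to\infty$ gives $2\|r\|=\max\{\|r\|,\|s\|\}=2\|s\|$. Thus $r=s=0$ and $u=v$.
\end{proof}

\end{document}
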